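\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\def\mc{{\mathbb{C}}}
\def\ma{{\mathbb{A}}}
\def\proj{{\mathbb{P}}}
\def\co{{\mathcal{O}}}
\def\cv{{\mathcal{V}}}
\def\ce{{\mathcal{E}}}
\def\cf{{\mathcal{F}}}
\def\cn{{\mathcal{N}}}
\def\ct{{\mathcal{T}}}
\def\tr{{\mathrm{Tr}}}
\def\Hom{{\mathrm{Hom}}}
\def\Ext{{\mathrm{Ext}}}
\def\End{{\mathrm{End}}}
\def\Quot{{\mathrm{Quot}}}

\begin{document}
\title{Multisymmetric covariants and the cohomology of Hilbert schemes of points in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cohomology of exterior powers of tautological bundles on the Hilbert scheme of $n$ points of a smooth complex variety is determined, provided that the dimension of the variety exceeds a bound depending only on $n$. As a consequence, for each $n$ the conjecture of Wang and Zhou holds in all but finitely many dimensions. In the same range the Hilbert-Chow morphism satisfies $R\rho_*\co=\co$, although these Hilbert schemes are in general reducible and non-reduced. A parallel result is proved for Quot schemes of bundles of large rank.
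\end{abstract}

\section{Introduction}\label{sec:intro}

Let $n\geq 2$ be an integer, and let $X$ be a smooth quasi-projective complex variety of dimension $d\geq 2$. Write $X^{[n]}$ for the Hilbert scheme of $n$ points of $X$, with all its components and with its natural scheme structure. We have the quotient map and the Hilbert-Chow morphism
$$\pi:X^n\to X^{(n)}=X^n/S_n,\qquad \rho:X^{[n]}\to X^{(n)}.$$
A vector bundle $F$ on $X$ gives rise to the {\it tautological bundle} $F^{[n]}$ on $X^{[n]}$, whose fibre at a subscheme $Z$ is $H^0(Z,F)$.

When $X$ is a surface, $X^{[n]}$ is smooth, and the cohomology of tautological bundles is accessible through the work of Haiman \cite{haiman}; see Scala \cite{scala} and Krug \cite{krug}. Wang and Zhou \cite{wang-zhou} conjectured that one of the resulting formulae persists in higher dimension. Their conjecture says that for projective $X$ and line bundles $K,L$ on $X$, the polynomial
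\begin{equation}\label{eq:wzleft}
\sum_{i,j}(-v)^i(-u)^j\,\chi\bigl(X^{[n]},(\Lambda^iK^{[n]})^{\vee}\otimes\Lambda^jL^{[n]}\bigr)
\end{equation}
is the coefficient of $q^n$ in
\begin{equation}\label{eq:wzright}
\frac{(1-vq)^{\chi(K^{\vee})}\,(1-uq)^{\chi(L)}}
{(1-q)^{\chi(\co_X)}\,(1-uvq)^{\chi(K^{\vee}\otimes L)}}.
\end{equation}
They proved this for surfaces. For $d\geq 3$ we know only of verifications for small $n$, see \cite{wang-zhou} and Hu \cite{hu}; the latter treats $n\leq 6$ on $\proj^3$ by determining the singularities of the Hilbert scheme. Such a description is not available in general: $X^{[n]}$ is reducible for $d\geq 4$, $n\geq 8$ (see \cite{cevv}), and for $d\geq 16$ Jelisiejew \cite{jelisiejew} showed that these schemes satisfy Murphy's law up to retraction, so that they are non-reduced for large $n$.

Our main result is Theorem~\ref{thm:main}. It expresses the cohomology of a class of tensor products of tautological bundles and their duals as $S_n$-invariant cohomology on $X^n$. For $d\geq n$ this holds in cohomological degrees up to $d-n$, and for large $d$ it holds in all degrees. In particular, we obtain a number $d_0(n)$ such that for $d\geq d_0(n)$
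$$R\rho_*\co_{X^{[n]}}=\co_{X^{(n)}},$$
and the conjecture of Wang and Zhou is true for $n$ points. In fact we determine the individual cohomology groups behind (\ref{eq:wzleft}), see Corollary~\ref{cor:wz}. Taking $d$ large does not improve the singularities: up to smooth equivalence, every singularity of a Hilbert scheme of $n$ points of a smooth variety occurs in each dimension $d\geq n-1$.

Our starting point is the paper of Domokos \cite{domokos}. There the relations among multisymmetric polynomials are derived from the fundamental trace identity, and it is deduced that the commuting scheme has no non-zero nilpotent invariants (this was also proved by Vaccarino \cite{vaccarino}). That argument needs no information on the singularities of the commuting scheme. In Section~\ref{sec:covariants} we carry it over to covariants of the scheme of commutative algebra structures on $\mc^n$. In Section~\ref{sec:vanishing} we show that for large $d$ these covariants account for the whole cohomology of the Hilbert scheme. Section~\ref{sec:quot} returns to the commuting scheme and treats Quot schemes.

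We do not settle the conjecture for a fixed dimension $d\geq 3$ and all $n$, and our bound $d_0(n)$, although explicit, is doubly exponential.

\section{The scheme of algebra structures}\label{sec:algebras}

Set $V=\mc^n$, $G=GL(V)$, and
$$A=\Hom(S^2V,V)\oplus V.$$
A point $(\mu,e)$ of $A$ is a commutative multiplication on $V$ together with a vector. Let $B$ be the closed subscheme of $A$ defined by the equations
\begin{equation}\label{eq:algebra}
\mu(\mu(a,b),c)=\mu(a,\mu(b,c)),\qquad \mu(e,a)=a\qquad (a,b,c\in V).
\end{equation}
This is the scheme of based algebras studied by Poonen \cite{poonen}. Set
$$Y_d=B\times V^d,$$
and denote the vector components by $x_1,\ldots,x_d$. Let $Y_d^{\circ}$ be the open subscheme where $x_1,\ldots,x_d$ generate $V$ as a unital algebra.

Write $H=(\ma^d)^{[n]}$ and $\cv=\co^{[n]}$. A point of $Y_d^{\circ}$ with values in a $\mc$-algebra $C$ is the same as a quotient algebra of $C[x_1,\ldots,x_d]$ together with a $C$-basis of cardinality $n$. Thus $Y_d^{\circ}$ is the frame bundle of $\cv$. For a finite dimensional $G$-module $W$, let $\cv_W$ be the associated bundle on $H$. Since $Y_d^{\circ}\to H$ is affine and $G$ is linearly reductive, we have
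\begin{equation}\label{eq:frame}
H^p(H,\cv_W)=H^p(Y_d^{\circ},\co\otimes W)^G .
\end{equation}

The scheme $B$ will enter our estimates through a single number. Introduce a $G$-invariant variable $h$, and replace the second equation in (\ref{eq:algebra}) by $\mu(e,a)=h^2a$. We obtain a $G$-stable ideal $I$ of $\mc[A][h]$ generated by quadrics. The minimal graded free resolution of $\mc[A][h]/I$ can be chosen $G$-equivariant. Its terms are $\mc[A][h]\otimes W_p$, where
$$W_p={\mathrm{Tor}}_p^{\mc[A][h]}(\mc[A][h]/I,\mc).$$
Let $D_n$ be the largest degree occurring in any $W_p$, and set
$$d_0(n)=D_n+n.$$
The substitution $h=1$ is an exact functor on graded modules, so we get a finite equivariant resolution
\begin{equation}\label{eq:resolution}
\cdots\to\mc[A]\otimes W_1\to\mc[A]\otimes W_0\to\mc[B]\to 0.
\end{equation}

\begin{remark}\label{rem:explicit}
{\rm A homogeneous ideal generated in degree at most $\delta$ in $\nu\geq 2$ variables has regularity at most $(2\delta)^{2^{\nu-2}}$. This bound is due to Galligo and Giusti; see \cite{caviglia-sbarra}. Hence $D_n\leq 4^{2^{\nu-2}}+\nu$, where $\nu=n^2(n+1)/2+n+1$.}
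\end{remark}

\section{Covariants}\label{sec:covariants}

Let $m$ be any natural number, and set $R=\mc[x_1,\ldots,x_m]$. Evaluating a monomial $w\in R$ in the algebra $(V,\mu,e)$ we get a $G$-equivariant morphism $Y_m\to V$, denoted again by $w$; the monomial $1$ yields $e$. Let $L_w=\mu(w,\cdot)$ be the operator of multiplication by $w$. Following the notation of \cite{domokos}, set
$$[w]=\tr(L_w)\in\mc[Y_m]^G.$$
By (\ref{eq:algebra}), the identities $L_wL_{w'}=L_{ww'}$ and $[1]=n$ hold on the scheme $Y_m$.

\begin{proposition}\label{prop:generators}
The space $(\mc[Y_m]\otimes V^{\otimes l})^G$ is spanned by the elements
$$[z_1]\cdots[z_s]\,w_1\otimes\cdots\otimes w_l,$$
where $s\geq 0$, the $w_i$ are monomials, and the $z_i$ are non-constant monomials.
\end{proposition}

\begin{proof}
By linear reductivity, every covariant on $Y_m$ is the restriction of a covariant on $A\times V^m$. By the first fundamental theorem for tensor invariants of $GL(V)$ (see \cite{weyl}), the latter are spanned by contractions of copies of $\mu,e,x_1,\ldots,x_m$. Each of these tensors has exactly one upper index. In a contraction, this index is either paired with a lower index of a copy of $\mu$, or it occupies one of the $l$ free positions.

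Draw an arrow from each tensor to the place where its upper index goes. Exactly one arrow leaves each tensor, so a connected component of the resulting graph is either a tree rooted at a free position, or an oriented cycle of copies of $\mu$ with a tree attached to each of them. On $Y_m$ a tree evaluates to a monomial. A cycle whose attached trees evaluate to $u_1,\ldots,u_t$ evaluates to $\tr(L_{u_1}\cdots L_{u_t})=[u_1\cdots u_t]$.
\end{proof}

The coordinatewise multiplication on $V=\mc^n$ is a point $b_0$ of $B$, which is fixed by the group $S_n$ of permutation matrices. For any $G$-module $W$, restriction to $\{b_0\}\times V^m$ gives a map
\begin{equation}\label{eq:restriction}
(\mc[Y_m]\otimes W)^G\longrightarrow(\mc[V^m]\otimes W)^{S_n}.
\end{equation}

\begin{theorem}\label{thm:restriction}
The map (\ref{eq:restriction}) is an isomorphism for $W=(V^*)^{\otimes k}\otimes\Lambda^jV$, where $k\geq 0$ and $0\leq j\leq n$.
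\end{theorem}

\begin{proof}
The factor $(V^*)^{\otimes k}$ amounts to multilinear dependence on $k$ further vector variables. Replacing $m$ by $m+k$, we may therefore assume that $k=0$. By Proposition~\ref{prop:generators}, the left hand side of (\ref{eq:restriction}) is spanned by the elements
\begin{equation}\label{eq:spanning}
[z_1]\cdots[z_s]\,w_1\wedge\cdots\wedge w_j,
\end{equation}
where $\{z_1,\ldots,z_s\}$ is a multiset of non-constant monomials, and $w_1<\cdots<w_j$ in some fixed ordering of all monomials.

First we show that those with $s\leq n-j$ suffice. Set $t=n+1-j$. The antisymmetrizer $\sum_{\sigma\in S_{n+1}}{\mathrm{sign}}(\sigma)\sigma$ is zero on $V^{\otimes (n+1)}$. Compose it with
$${\mathrm{id}}^{\otimes j}\otimes L_{z_1}\otimes\cdots\otimes L_{z_t},$$
take the partial trace over the last $t$ factors, apply the result to $w_1\otimes\cdots\otimes w_j$, and project to $\Lambda^jV$. The contribution of $\sigma$ is, up to sign, a wedge product of $j$ monomials, multiplied by one trace for each cycle of $\sigma$ contained in the last $t$ positions. There are $t$ such cycles only if $\sigma$ fixes all these positions. Each of the $j!$ permutations with this property contributes $[z_1]\cdots[z_t]\,w_1\wedge\cdots\wedge w_j$. Hence this element is a linear combination of elements of the form (\ref{eq:spanning}) with fewer than $t$ traces, and our claim follows by induction on $s$.

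It remains to show that the restrictions of the elements (\ref{eq:spanning}) with $s\leq n-j$ form a basis of the right hand side. Identify $\mc[V^m]$ with $R^{\otimes n}$, and write $w_{\langle b\rangle}$ for the copy of $w$ in the $b$th factor. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $V$. Taking the coefficient of $\varepsilon_1\wedge\cdots\wedge\varepsilon_j$ identifies $(R^{\otimes n}\otimes\Lambda^jV)^{S_n}$ with the subspace
$$\Lambda^jR\otimes S^{n-j}R\subset R^{\otimes n}$$
of tensors that are alternating in the first $j$ factors and symmetric in the others. The image of (\ref{eq:spanning}) is
\begin{equation}\label{eq:image}
\det\bigl((w_a)_{\langle b\rangle}\bigr)_{a,b=1}^j\cdot\prod_{i=1}^s\sum_{b=1}^n(z_i)_{\langle b\rangle}.
\end{equation}
Grade the vector space $R^{\otimes n}$ by the number of factors, among the last $n-j$, that carry a non-constant monomial. For $s\leq n-j$, the top component of (\ref{eq:image}) is a positive multiple of the product of the determinant and the $S_{n-j}$-orbit sum of $(z_1)_{\langle j+1\rangle}\cdots(z_s)_{\langle j+s\rangle}$. These products form a homogeneous basis of $\Lambda^jR\otimes S^{n-j}R$. So the elements (\ref{eq:image}) form a basis as well.
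\end{proof}

\begin{remark}
{\rm For $j=0$ the relation used above is the fundamental trace identity of Razmyslov \cite{razmyslov} and Procesi \cite{procesi}, and the two halves of the proof are the arguments of Section 2 of \cite{domokos}. The theorem does not extend to arbitrary $W$, see Section~\ref{subsec:tensor}.}
\end{remark}

\section{Removing the non-generating tuples}\label{sec:vanishing}

Now we compare $Y_d$ with $Y_d^{\circ}$. In low cohomological degrees a codimension count is enough.

\begin{proposition}\label{prop:depth}
Assume $d\geq n$. For any finite dimensional $G$-module $W$, the natural map $(\mc[Y_d]\otimes W)^G\to H^0(H,\cv_W)$ is an isomorphism, and $H^p(H,\cv_W)=0$ for $1\leq p\leq d-n$.
\end{proposition}

\begin{proof}
Set $N=Y_d\setminus Y_d^{\circ}$. The projection $Y_d\to B$ is flat, and its fibres are affine spaces. In each fibre, $N$ is contained in the locus where $x_1,\ldots,x_d$ do not span the quotient of $V$ by the line through $e$. This locus has codimension $d-n+2$. Depth is additive for flat local homomorphisms, so the local ring of $Y_d$ at any point of $N$ has depth at least $d-n+2$. Therefore $H^p_N(Y_d,\co)=0$ for $p\leq d-n+1$. Since $Y_d$ is affine, the statement follows from the long exact sequence of local cohomology and (\ref{eq:frame}).
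\end{proof}

The higher local cohomology along $N$ is not zero. We shall show that for large $d$ it contains no invariants. It is convenient to drop the equations (\ref{eq:algebra}) at first. Set
$$M=A\oplus V^d.$$
For $y=(\mu,e,x_1,\ldots,x_d)\in M$, let $V_y$ be the smallest subspace of $V$ that contains $e,x_1,\ldots,x_d$ and is closed under $\mu$. Let $M^{\circ}$ be the set of points with $V_y=V$. Then $Y_d^{\circ}=Y_d\cap M^{\circ}$.

For $c=1,\ldots,n$ fix a decomposition $V=V'\oplus V''$ with $\dim V''=c$. Let $\lambda_c$ be the one-parameter subgroup of $G$ that has weight $0$ on $V'$ and weight $1$ on $V''$.

\begin{lemma}\label{lemma:weights}
Let $W$ be a finite dimensional $G$-module on which all weights of $\lambda_1,\ldots,\lambda_n$ are at least $-d$. Then $H^0(M^{\circ},\co\otimes W)^G=(\mc[M]\otimes W)^G$, and $H^p(M^{\circ},\co\otimes W)^G=0$ for all $p\geq 1$.
\end{lemma}

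\begin{proof}
The subspace $V_y$ is spanned by the values of finitely many non-associative monomials in $e,x_1,\ldots,x_d$, which can be chosen independently of $y$. Hence
$$M^{(c)}=\{y\in M\mid \dim V_y\geq n-c\}$$
is open. We have $M^{(0)}=M^{\circ}$ and $M^{(n)}=M$. Give $Z_c=M^{(c)}\setminus M^{(c-1)}$ the reduced structure. By the long exact sequences of local cohomology, it is sufficient to prove
\begin{equation}\label{eq:local}
H^p_{Z_c}(M^{(c)},\co\otimes W)^G=0\qquad\mbox{for all }p\mbox{ and }c=1,\ldots,n.
\end{equation}

Fix $c$ with $Z_c$ non-empty. All weights below refer to $\lambda_c$. The weights of $M$ are at most $1$, and its part of weight $1$ is
$$\Hom(S^2V',V'')\oplus (V'')^{d+1}.$$
The sum $M_{\leq 0}$ of the remaining weight spaces consists of the points with $V_y\subseteq V'$. Let $Z'\subseteq M_{\leq 0}$ be the open subset where $V_y=V'$. This condition involves only coordinates of weight $0$. So $Z'$ is covered by principal open subsets of $M_{\leq 0}$ defined by functions of weight $0$. The coordinate rings of these subsets, and of their intersections, have only non-negative weights.

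Let $P\subseteq G$ be the stabilizer of $V'$. On the reduced scheme $Z_c$ the spaces $V_y$ form a subbundle of the trivial bundle, and this gives an equivariant morphism $Z_c\to G/P$. Consequently $Z_c\cong G\times_PZ'$. In particular, $Z_c$ is smooth, and its codimension is
$$\kappa=c\left(\binom{n-c+1}{2}+d+1\right)-c(n-c)=c\left(\binom{n-c}{2}+d+1\right)\geq d+1.$$
Let $\cn$ be its normal bundle. The only non-zero local cohomology sheaf of $\co$ along $Z_c$ is in degree $\kappa$. It has an exhaustive increasing equivariant filtration, with quotients $S^i\cn\otimes\Lambda^{\kappa}\cn$ for $i\geq 0$. Thus (\ref{eq:local}) will follow if the bundles
$$\cf=S^i\cn\otimes\Lambda^{\kappa}\cn\otimes W$$
have no invariant cohomology on $Z_c$.

The restriction of $\cn$ to $Z'$ is a quotient of the trivial bundle with fibre $M/M_{\leq 0}$, and this fibre has weight $1$. So $\cf\vert_{Z'}$ is an equivariant quotient of a trivial bundle whose fibre has weights at least $i+\kappa-d\geq 1$. The \v{C}ech complex of the above covering shows that all weights of the $P$-modules $E_q=H^q(Z',\cf\vert_{Z'})$ are positive.

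The Leray spectral sequence of $Z_c\to G/P$ gives a spectral sequence
$$H^p(P,E_q)\Longrightarrow H^{p+q}(Z_c,\cf)^G.$$
Let $\mathfrak{u}=\Hom(V'',V')$ be the Lie algebra of the unipotent radical of $P$. Then $H^p(P,E_q)$ is the space of $GL(V')\times GL(V'')$-invariants in the Lie algebra cohomology $H^p(\mathfrak{u},E_q)$, which is a subquotient of $\Lambda^p\mathfrak{u}^*\otimes E_q$. Since $\mathfrak{u}^*$ has weight $1$, all weights of this space are positive. Hence $H^p(P,E_q)=0$, and (\ref{eq:local}) is proved.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $W=(V^*)^{\otimes k}\otimes V^{\otimes l}$, and assume $d\geq D_n+k$. Then $H^p(H,\cv_W)=0$ for all $p\geq 1$.
\end{proposition}

\begin{proof}
The weights of $\lambda_c$ on $A^*\oplus\mc h$ are at least $-1$. Computing ${\mathrm{Tor}}$ from the Koszul complex, we see that the degree $\delta$ part of $W_p$ is a subquotient of $(A^*\oplus\mc h)^{\otimes\delta}$. So the weights of $W_p\otimes W$ are at least $-D_n-k\geq -d$, and Lemma~\ref{lemma:weights} applies to each of these modules.

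Pull back (\ref{eq:resolution}) along the flat morphism $M^{\circ}\to A$ and tensor it with $W$. We obtain a finite resolution of $\co_{Y_d^{\circ}}\otimes W$ by the sheaves $\co_{M^{\circ}}\otimes W_p\otimes W$. These have no invariant cohomology in positive degrees. Splitting the resolution into short exact sequences, we conclude the same for $\co_{Y_d^{\circ}}\otimes W$. Now apply (\ref{eq:frame}).
\end{proof}

\begin{remark}
{\rm (i) Comparing weights with the local cohomology along unstable strata is the method of Teleman \cite{teleman}; see also Halpern-Leistner \cite{halpern-leistner}. Here it can be applied in spite of the singularities of $B$, because the codimension of the strata grows with $d$, whereas the resolution (\ref{eq:resolution}) does not depend on $d$.

(ii) Hoyois, Jelisiejew, Nardin, Totaro and Yakerson \cite{hjnty} compared Hilbert schemes with the stack of algebras for large $d$ in order to determine their stable homotopy type. The codimension count in Proposition~\ref{prop:depth} is the same as theirs. The homotopy type does not see the non-reduced structure, which is the main concern here.}
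\end{remark}

\section{Tautological bundles}\label{sec:main}

Let $X$ be as in the Introduction. We recall that $\rho$ is defined on the whole scheme $X^{[n]}$ (see \cite{deligne}, Section 6.3). For an affine open subset $U\subseteq X$ and $g\in\mc[U]$, it pulls back the function $\sum_bg_{\langle b\rangle}$ on $U^{(n)}$ to the trace of $g$ on $\co^{[n]}$. These functions generate $\mc[U^{(n)}]$, so this property determines $\rho$.

For a vector bundle $F$ on $X$, consider the $S_n$-equivariant bundle
$$F^{\langle n\rangle}=p_1^*F\oplus\cdots\oplus p_n^*F$$
on $X^n$, where the $p_b$ are the projections. Given vector bundles $F_1,\ldots,F_k$ and a line bundle $L$, set
\begin{eqnarray*}
\ce&=&(F_1^{[n]})^{\vee}\otimes\cdots\otimes(F_k^{[n]})^{\vee}\otimes\Lambda^jL^{[n]},\\
\ct&=&(F_1^{\langle n\rangle})^{\vee}\otimes\cdots\otimes(F_k^{\langle n\rangle})^{\vee}\otimes\Lambda^jL^{\langle n\rangle}.
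\end{eqnarray*}
The complement of the diagonals in $X^n$ maps to $X^{[n]}$, and there $\ce$ pulls back to $\ct$. The diagonals have codimension $d\geq 2$, so sections of $\ct$ extend across them. We get a natural homomorphism
$$\gamma:\rho_*\ce\longrightarrow(\pi_*\ct)^{S_n}.$$

\begin{theorem}\label{thm:main}
Let $X$ be a smooth quasi-projective complex variety of dimension $d\geq n$.
\begin{itemize}
\item[(i)] For arbitrary vector bundles $F_1,\ldots,F_k$, $E_1,\ldots,E_l$ on $X$ we have
$$R^p\rho_*\bigl((F_1^{[n]})^{\vee}\otimes\cdots\otimes(F_k^{[n]})^{\vee}\otimes E_1^{[n]}\otimes\cdots\otimes E_l^{[n]}\bigr)=0$$
when $1\leq p\leq d-n$. If $d\geq D_n+k$, then this holds for all $p\geq 1$.
\item[(ii)] The homomorphism $\gamma$ is an isomorphism.
\item[(iii)] There are natural isomorphisms
$$H^p(X^{[n]},\ce)\cong H^p(X^n,\ct)^{S_n}$$
for $p\leq d-n$, and for all $p$ if $d\geq D_n+k$.
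\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that $X=\ma^d$ and that all the given bundles are trivial. Then $X^{(n)}$ is affine, and (i) follows from Propositions~\ref{prop:depth} and~\ref{prop:vanishing}. For (ii) we may assume $F_1=\cdots=F_k=\co$, so that $\ce=\cv_W$ with $W=(V^*)^{\otimes k}\otimes\Lambda^jV$. Consider the maps
$$(\mc[Y_d]\otimes W)^G\longrightarrow H^0(H,\ce)\stackrel{\gamma}{\longrightarrow}(\mc[V^d]\otimes W)^{S_n}.$$
Their composition is (\ref{eq:restriction}), as one sees on the dense subset of $V^d=X^n$ formed by the tuples of distinct points. The first map is an isomorphism by Proposition~\ref{prop:depth}, and the composition is an isomorphism by Theorem~\ref{thm:restriction}. This proves (ii) in the special case.

In general, we verify (i) and (ii) near a closed point $z\in X^{(n)}$. Choose an affine open subset $U\subseteq X$ containing the support of $z$, on which all the given bundles are trivial. Prescribing the first order jets of $d$ functions at the points of the support, and shrinking $U$, we find an \'etale morphism $f:U\to\ma^d$ that is injective on the support of $z$. Let $\Omega\subseteq U^{(n)}$ be the open set of cycles on whose support $f$ is injective. On $\pi^{-1}(\Omega)$ the morphism $f^n$ is \'etale and preserves stabilizers in $S_n$. Therefore $\Omega\to(\ma^d)^{(n)}$ is \'etale.

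If a family of subschemes is parameterized by a morphism to $\rho^{-1}(\Omega)$, then $f$ restricts to a closed immersion on each geometric fibre, hence on the family. We obtain a morphism $\rho^{-1}(\Omega)\to H$ that is compatible with $\co^{[n]}$ and with traces, and hence with the Hilbert-Chow morphisms. It is \'etale by the infinitesimal lifting property of $f$. So the induced morphism
$$\rho^{-1}(\Omega)\longrightarrow\Omega\times_{(\ma^d)^{(n)}}H$$
is \'etale. It is bijective on closed points, because $f$ induces isomorphisms of completed local rings. Thus it is an isomorphism. In the same way, $\pi^{-1}(\Omega)\cong\Omega\times_{(\ma^d)^{(n)}}(\ma^d)^n$. Now (i) and (ii) hold over $\Omega$ by flat base change from the special case.

Finally, $\Lambda^jL^{[n]}$ is a direct summand of $(L^{[n]})^{\otimes j}$, so (i) applies to $\ce$. Since $\pi$ is finite, (iii) follows from (i), (ii) and the Leray spectral sequence of $\rho$.
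\end{proof}

Below, symmetric and exterior powers of cohomology are taken in the graded sense, and those with a negative exponent are zero.

\begin{corollary}\label{cor:wz}
Assume $\dim X\geq d_0(n)$. Then $R\rho_*\co_{X^{[n]}}=\co_{X^{(n)}}$. For line bundles $K,L$ on $X$ and $0\leq i,j\leq n$, the graded vector space $\Ext^*(\Lambda^iK^{[n]},\Lambda^jL^{[n]})$ is isomorphic to
$$\bigoplus_{s\geq 0}S^sH^*(K^{\vee}\otimes L)\otimes\Lambda^{i-s}H^*(K^{\vee})\otimes\Lambda^{j-s}H^*(L)\otimes S^{n-i-j+s}H^*(\co_X).$$
If $X$ is projective, then (\ref{eq:wzleft}) is the coefficient of $q^n$ in (\ref{eq:wzright}).
\end{corollary}

\begin{proof}
The first statement is the case $k=l=j=0$ of Theorem~\ref{thm:main}. Next apply part (iii) with $k=i\leq n$ and $F_1=\cdots=F_i=K$, and pass to the summand that is alternating in these $i$ factors. We find that the Ext space is the invariant cohomology of
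$$(\Lambda^iK^{\langle n\rangle})^{\vee}\otimes\Lambda^jL^{\langle n\rangle}
=\bigoplus_{|I|=i,\ |J|=j}\ \bigotimes_{a\in I}p_a^*K^{\vee}\otimes\bigotimes_{b\in J}p_b^*L.$$
The $S_n$-orbit of a pair $(I,J)$ is determined by $s=|I\cap J|$. Its stabilizer is $S_s\times S_{i-s}\times S_{j-s}\times S_{n-i-j+s}$, and it acts on the corresponding summand by permuting tensor factors, twisted by the sign characters of $S_{i-s}$ and $S_{j-s}$. So the K\"unneth formula gives the second statement.

For a graded vector space $E$ with Euler characteristic $\epsilon$ we have
$$\sum_a\chi(S^aE)t^a=(1-t)^{-\epsilon},\qquad\sum_a\chi(\Lambda^aE)t^a=(1+t)^{\epsilon}.$$
Taking $t=uvq$, $-vq$, $-uq$, $q$ for the four factors and multiplying the series, we obtain (\ref{eq:wzright}).
\end{proof}

\begin{corollary}\label{cor:generation}
Assume $d\geq n$. The ring of regular functions on $H=(\ma^d)^{[n]}$ is the algebra $\mc[V^d]^{S_n}$ of multisymmetric polynomials. Over this ring, $\bigoplus_{l\geq 0}H^0(H,(\Lambda^n\cv)^{\otimes l})$ is generated by the Pl\"ucker coordinates $w_1\wedge\cdots\wedge w_n$.
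\end{corollary}

\begin{proof}
The first statement is a special case of Theorem~\ref{thm:main} (ii). The second follows from Propositions~\ref{prop:depth} and~\ref{prop:generators}, since $(\Lambda^nV)^{\otimes l}$ is a quotient of $V^{\otimes nl}$.
\end{proof}

\begin{remark}
{\rm (i) For surfaces, the formula for the Ext spaces in Corollary~\ref{cor:wz} is due to Krug \cite{krug}, and the case $i=0$ to Scala \cite{scala}. Their proofs use the derived McKay correspondence for the smooth variety $X^{[n]}$.

(ii) The bound in Theorem~\ref{thm:main} (i) does not depend on $l$. Thus for $d\geq d_0(n)$ all tensor powers of $\cv$ are without higher cohomology. For the affine plane this is a special case of the vanishing theorem of Haiman \cite{haiman}.}
\end{remark}

\section{Quot schemes and the commuting scheme}\label{sec:quot}

In this section the dimension $d\geq 2$ is arbitrary. Let $E$ be a vector bundle of rank $r$ on $X$, and let $Q=\Quot_X(E,n)$ be the scheme of quotients of $E$ of length $n$. For a line bundle $L$ on $X$, we now write $L^{[n]}$ for the bundle on $Q$ whose fibre at a quotient $T$ is $H^0(X,T\otimes L)$. Let $D_{n,d}$ be the largest degree in the minimal graded free resolution, over $\mc[\End(V)^d]$, of the coordinate ring of the scheme of $d$ commuting $n\times n$ matrices.

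\begin{theorem}\label{thm:quot}
If $r>D_{n,d}$, then for $0\leq j\leq n$ we have
$$H^*(Q,\Lambda^jL^{[n]})\cong\Lambda^jH^*(X,E\otimes L)\otimes S^{n-j}H^*(X,\co_X).$$
\end{theorem}

\begin{proof}
Traces define a morphism $\rho:Q\to X^{(n)}$ as before. Over the cycles of distinct points, $Q$ is the quotient by $S_n$ of an open subset of $\proj(E)^n$, and $L^{[n]}$ pulls back to the direct sum of the $n$ copies of $\co(1)\otimes L$. As in Section~\ref{sec:main}, this gives a homomorphism
$$\gamma:\rho_*\Lambda^jL^{[n]}\longrightarrow(\pi_*\ct)^{S_n},\qquad
\ct=\bigoplus_{|J|=j}\ \bigotimes_{b\in J}p_b^*(E\otimes L),$$
where the action of the permutations of $J$ is twisted by the sign. By the K\"unneth formula, it suffices to show that $\gamma$ is an isomorphism and that the higher direct images of $\Lambda^jL^{[n]}$ vanish. The \'etale reduction in the proof of Theorem~\ref{thm:main} applies here too, with a quotient $T$ sent to $f_*T$. So we may assume $X=\ma^d$, $E=\co^r$, $L=\co$.

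Replace $A$ by $\End(V)^d$ and $B$ by the commuting scheme. Set $M=A\oplus V^r$, with vector components $v_1,\ldots,v_r$. Let $V_y$ be the smallest subspace that contains these vectors and is stable under the $d$ matrices. The frame bundle of $\co^{[n]}$ is the open subscheme of $B\times V^r$ where $V_y=V$. The weights of $\lambda_c$ on $M$ are again at most $1$, and the part of weight $1$ is $\Hom(V',V'')^d\oplus(V'')^r$. So $Z_c$ has codimension
$$c\bigl(r+(d-1)(n-c)\bigr)\geq r,$$
and the proof of Lemma~\ref{lemma:weights} applies to any module whose weights are greater than $-r$. The weights of $\Lambda^jV$ are non-negative, and those of the modules $W_p$ in the resolution of $\mc[B]$ are at least $-D_{n,d}$. Hence the cohomology of $\Lambda^j\co^{[n]}$ is computed by the complex $(\mc[M]\otimes W_{\bullet}\otimes\Lambda^jV)^G$. It is therefore concentrated in degree $0$, where it equals
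$$(\mc[B\times V^r]\otimes\Lambda^jV)^G.$$

By the first fundamental theorem, this space is spanned by the elements $[z_1]\cdots[z_s]\,u_1\wedge\cdots\wedge u_j$. Here $[z_i]$ is the trace of a non-constant monomial in the commuting matrices, and each $u_a$ is a monomial applied to one of $v_1,\ldots,v_r$. The antisymmetrizer relation from the proof of Theorem~\ref{thm:restriction} shows that $s\leq n-j$ suffices. With $R=\mc[\ma^d]$, the target of $\gamma$ is $\Lambda^j(R^r)\otimes S^{n-j}R$. The image of our element is (\ref{eq:image}), with the determinant replaced by the antisymmetrization of $u_1\otimes\cdots\otimes u_j$. The same comparison of top components shows that these images, for $s\leq n-j$ and $u_1<\cdots<u_j$, form a basis. So $\gamma$ is an isomorphism.
\end{proof}

\begin{remark}
{\rm For $j=0$ the last paragraph of the proof is the theorem of Domokos \cite{domokos} and Vaccarino \cite{vaccarino}. For curves, where $Q$ is smooth, the formula of Theorem~\ref{thm:quot} was proposed for all ranks by Oprea and Sinha \cite{oprea-sinha}, and proved by Marian and Negu\c{t} \cite{marian-negut}.}
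\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Projective space}

Let $X=\proj^d$ with $d\geq d_0(n)$. By Corollary~\ref{cor:wz} we have $H^0(X^{[n]},\co)=\mc$ and $H^p(X^{[n]},\co)=0$ for $p\geq 1$. For $L=\co(a)$ with $a\geq 0$, the line bundle $\Lambda^nL^{[n]}$ has no higher cohomology, and
$$H^0(X^{[n]},\Lambda^nL^{[n]})=\Lambda^nH^0(\proj^d,\co(a)).$$
By Theorem~\ref{thm:main} (iii), the statements on $H^0$ hold already for $d\geq n$. In this range, therefore, the Pl\"ucker embeddings of the Hilbert scheme are given by complete linear systems.

\subsection{The case $n=2$}

The Hilbert scheme of two points of $\ma^d$ is the product of $\ma^d$ and the total space of $\co_{\proj^{d-1}}(-2)$, and $\cv=\co\oplus\co(1)$. So $(\cv^{\vee})^{\otimes k}$ has the summand $\co(-k)$, and
$$H^{d-1}(H,\co(-k))=\mc[\ma^d]\otimes\bigoplus_{a\geq 0}H^{d-1}(\proj^{d-1},\co(2a-k)).$$
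This is non-zero for $k\geq d$. Thus the bound on $d$ in Theorem~\ref{thm:main} (i) must grow linearly with $k$.

\subsection{Tensor powers}\label{subsec:tensor}

Let $d\geq n\geq 8$. Then $H$ has a component other than the closure of the locus of reduced subschemes \cite{cevv}. The line bundle $\Lambda^n\cv$ is ample, so for large $l$ its $l$th power has a non-zero section that vanishes on this locus. By Proposition~\ref{prop:depth}, the map (\ref{eq:restriction}) is not injective for $m=d$ and $W=(\Lambda^nV)^{\otimes l}$. Hence the single exterior power in Theorem~\ref{thm:main} (ii) cannot be replaced by an arbitrary tensor power, although the vanishing in part (i) holds for all of them.

\end{document}
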